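# Weak History-Preserving and Pomset Bisimilarity of Safe Petri Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that weak history-preserving bisimilarity of finite safe Petri nets is decidable, and that it is ACKERMANN-complete. For the upper bound we decompose the causal order of a run into pomsets with interfaces and obtain an integer which determines it up to isomorphism. The main technical step is that finitely many such integers can be maintained along a run by polynomial updates. For the lower bound we simulate reset counter machines, using isomorphisms between concurrent chains to detect illegal decrements. We also use interval orders to show that pomset bisimilarity of finite safe nets is EXPSPACE-complete, which closes a gap left by Jategaonkar and Meyer.

## 1 Introduction

Causal bisimilarities compare concurrent systems both by their branching and by the labeled partial orders, or *pomsets*, which their computations generate. Four of them are classical; see van Glabbeek and Goltz [10] for a systematic account. *Pomset bisimilarity*, due to Boudol and Castellani [6], uses pomsets as labels of steps. *Weak history-preserving* (whp) bisimilarity, due to Degano, De Nicola and Montanari [7], requires related computations to have isomorphic pomsets. *History-preserving* (hp) bisimilarity [14] also requires each isomorphism to extend the previous one, and its *hereditary* version (hhp) [2] permits backtracking. The word "weak" does not refer to silent actions, which we do not consider.

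We study the problem of deciding these equivalences on finite safe Petri nets. Vogler [18] has shown that hp-bisimilarity is decidable, and Jategaonkar and Meyer [12] that it is EXPTIME-complete. For pomset bisimilarity the latter obtained EXPTIME-hardness and membership in EXPSPACE. Jurdziński, Nielsen and Srba [13] have shown that hhp-bisimilarity is undecidable. To our knowledge, the gap for pomset bisimilarity has remained open, and so has the decidability of whp-bisimilarity. We settle both questions.

| Bisimilarity | Previously known | This paper |
|---|---|---|
| pomset | EXPTIME-hard, in EXPSPACE | EXPSPACE-complete (Theorem 23) |
| whp | decidable without autoconcurrency | ACKERMANN-complete (Theorem 20) |
| hp | EXPTIME-complete | |
| hhp | undecidable | |

The difficulty with whp-bisimilarity comes from *autoconcurrency*, that is, concurrent events with equal labels. In its absence, whp- and hp-bisimilarity coincide [10]. For an example, suppose that two systems have each executed two concurrent chains of $a$-events and now add an event $b$:

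$$
\begin{pmatrix} a\to a\to b\\ a\to a\phantom{{}\to b}\end{pmatrix}
\qquad\qquad
\begin{pmatrix} a\to a\phantom{{}\to b}\\ a\to a\to b\end{pmatrix}
\tag{1}
$$

The results are isomorphic, but only by exchanging the chains. Whp-bisimilarity allows this exchange, which is available precisely when the chains have the same length. Hence the equivalence depends on unbounded information about the past.

Our terminology follows the work of Fahrenberg, Johansen, Struth and Ziemiański [8] on languages of higher-dimensional automata. They build computations by *gluing pomsets with interfaces*, with an auxiliary *event order* that specifies how interfaces are matched, and they show that the gluings of discrete pieces are the interval orders. We use a related gluing for causal orders and symmetrize over all event orders, which yields a complete isomorphism invariant. Gluings of discrete pieces along non-empty interfaces provide the hard instances for pomset bisimilarity.

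A precursor is the use of Hilbert's basis theorem in equivalence problems [1, 17]. Benedikt *et al.* [3] have shown that zeroness of polynomial automata is ACKERMANN-complete. Our termination argument follows this method, and their lower bound also starts from reset machines. Boiret *et al.* [4] apply the method to unordered forests, and Bojańczyk and Schmude [5] to graphs of bounded treewidth up to an equivalence coarser than isomorphism. We also use finite bookkeeping of local views, which goes back to Zielonka [19], and Jančar's technique [11] of letting two almost identical nets become equivalent when a counter simulation is unfaithful.

Section 2 explains the arguments informally. Section 3 fixes definitions and states the results we cite. Sections 4 and 5 construct the invariant and its polynomial updates. Section 6 determines the complexity of whp-bisimilarity, and Section 7 that of pomset bisimilarity.

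## 2 Overview

Two nets are whp-bisimilar if a Defender can answer every transition played by an Attacker while keeping the two pomsets isomorphic. Suppose that each run carried a vector of integers of fixed length, updated polynomially by each transition, with one entry determining its pomset. The positions from which Defender survives $k$ rounds would then be given by polynomial equations. By Hilbert's basis theorem these sets would stabilize.

To obtain such an integer, we cut a pomset into two smaller ones and keep the endpoints of the severed covering pairs as interfaces. We cut below the greatest event if there is one, and otherwise along the past of a maximal event. Collecting all such cuts, with all orderings of their interfaces, defines a *fingerprint*.

These cuts fit the way in which runs grow. A *view* is the causal past of a set of currently marked places, and a *piece* is a difference of two views. In a safe net there are boundedly many pieces, each with a bounded interface. Cutting a piece along the past of a maximal event gives two pieces. Removing the newest event gives a piece of the previous run. Hence new fingerprints of pieces are polynomials in the old ones.

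For the lower bound, a counter is the difference between the lengths of two concurrent chains. By (1), Defender gains an extra answer when this difference vanishes. The chains must be causally independent of the controlling machine between resets, since otherwise they could not be exchanged. The net therefore cannot force them to move at the right time. We enforce the schedule in the game instead: any move out of turn lets Defender erase the difference between the two nets.

In pomset bisimilarity, Attacker may play many events at once, but dependencies between successive rounds go unobserved. We arrange a computation as a staircase of overlapping intervals. Wherever Attacker interrupts it, Defender can introduce such an unobserved dependency and use it to escape. Attacker must therefore play a whole word in one round, and bisimilarity becomes trace equivalence.

Our contributions are thus:

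- A complete isomorphism invariant for pomsets with interfaces (Proposition 9), which can be maintained along the runs of a safe net by polynomial maps (Proposition 12).
- A decision procedure for whp-bisimilarity (Theorem 14) and a matching lower bound (Theorem 20).
- EXPSPACE-completeness of pomset bisimilarity, already for nets which generate only interval orders (Theorem 23).

## 3 Safe Nets and Their Bisimilarities

### 3.1 Runs and Pomsets

A *pomset* is a finite strict partial order with labeled elements, called *events*. Isomorphisms preserve and reflect the order and preserve labels. A pair $e<f$ is *covering* if no event lies strictly between $e$ and $f$. It *leaves* a set $D$ if $e\in D$ and $f\notin D$. We write ${\downarrow}A$ for the set of events below or equal to an element of $A$.

A difference of two down-closed sets is convex. Its covering pairs are therefore precisely the covering pairs of the ambient pomset which it contains.

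A *net* consists of finite sets $S$ of places and $T$ of transitions, together with an initial marking $M_0\subseteq S$. Each transition $t$ has a label and non-empty sets ${}^\bullet t,\,t^\bullet\subseteq S$, which may overlap. It is *enabled* at $M$ if ${}^\bullet t\subseteq M$, and firing it yields $(M\setminus{}^\bullet t)\cup t^\bullet$. The net is *safe* if this union is disjoint whenever $M$ is reachable and enables $t$. All nets in this paper are safe.

A *run* is a firing sequence $\sigma=t_1\cdots t_m$ from $M_0$, and its sequence of labels is a *trace*. The pomset $\operatorname{pom}(\sigma)$ has events $1,\dots,m$, labeled as $t_1,\dots,t_m$. Its order is generated by the pairs $(i,j)$ such that event $j$ consumes a token produced by event $i$.

**Lemma 1.** *At most $|S|$ covering pairs leave any down-closed set $D\subseteq\operatorname{pom}(\sigma)$.*

*Proof.* Fire only the events of $D$, in their original order. Each finds the tokens which it consumed in $\sigma$, so this is a run. Every covering pair which leaves $D$ is witnessed by a token present at the end of this run. Different pairs have different witnesses, and by safety there are at most $|S|$ tokens. ∎

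### 3.2 Bisimilarities

**Definition 2.** Let $R$ be a relation between the runs of two nets which relates the empty runs.

- $R$ is a *whp-bisimulation* if, whenever $\sigma\mathrel R\tau$, we have $\operatorname{pom}(\sigma)\cong\operatorname{pom}(\tau)$, every extension $\sigma t$ by one transition is related to some extension $\tau u$, and conversely.
- $R$ is a *pomset bisimulation* if, whenever $\sigma\mathrel R\tau$, every run $\sigma\rho$ is related to some run $\tau\rho'$ such that the events of $\rho$ and of $\rho'$ induce isomorphic pomsets, and conversely.

Two nets are *bisimilar* in either sense if such a relation exists.

These notions are often stated for configurations of unfoldings [10]. The formulations are equivalent, as bisimulations can be pulled back and pushed forward along the map which sends a run to its configuration.

We also use the usual game. In each round of the whp game, Attacker extends one of the two runs by a transition, and Defender must extend the other so that the pomsets are isomorphic. In particular, the labels must agree. The nets are whp-bisimilar iff Defender has a strategy which always provides an answer.

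### 3.3 Results from the Literature

Let $\mathrm{Ack}$ be the Ackermann function. The class ACKERMANN consists of the problems decidable in time $\mathrm{Ack}(f(n))$ for some primitive recursive $f$. It is unchanged if a further primitive recursive function is applied to this bound. Hardness refers to primitive recursive many-one reductions; see Schmitz [15].

**Fact 3** ([9], see also [15]). *There is a primitive recursive $f$ with the following property. Let $v_1,\dots,v_L\in\mathbb N^d$, with all entries of $v_k$ at most $c^{k+1}$, and suppose that $v_i\le v_j$ componentwise for no $i<j$. Then $L\le\mathrm{Ack}(f(c+d))$.*

A *reset machine* has finitely many states, one of them initial, and finitely many counters, initially $0$. Each of its finitely many rules leads from a state to a state and increments a counter, resets it to $0$, or decrements it. Only positive counters can be decremented.

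**Fact 4** ([16], see also [15]). *Deciding whether a reset machine can reach a given state is ACKERMANN-hard.*

**Fact 5** ([12]). *For finite safe nets without silent transitions, equality of the sets of traces is EXPSPACE-complete, and pomset bisimilarity is in EXPSPACE.*

## 4 Ipomsets and Their Fingerprints

We now introduce the variant of pomsets with interfaces which we need and encode their isomorphism classes as integers.

### 4.1 Gluing

**Definition 6.** An *ipomset* is a pair $(P,I)$ of a pomset $P$ and a list $I$ of distinct events of $P$, its *interface*. Isomorphisms of ipomsets preserve interfaces entry by entry.

A *cut* of $(P,I)$ is a partition of $P$ into non-empty sets $P_1,P_2$ with $P_1$ down-closed. Its *seam* consists of the entries of $I$ and the endpoints of the covering pairs which leave $P_1$.

A *decomposition* is a cut together with enumerations $I_1$ and $I_2$ of the seam events in $P_1$ and $P_2$. Its *wiring* $w$ records the list $I$ and the covering pairs which leave $P_1$, with each event named by its position in $I_1$ or $I_2$. We then write

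$$(P,I)=(P_1,I_1)*_w(P_2,I_2).$$

The enumerations play the role of the event order in [8]. The gluing in [8] identifies interface events and places all other events of the first factor before those of the second. Here the factors are disjoint, and the only new precedences are those generated by the wiring.

**Lemma 7.** *The wiring and the isomorphism classes of $(P_1,I_1)$ and $(P_2,I_2)$ determine $(P,I)$ up to isomorphism.*

*Proof.* Both parts are convex. Hence the covering pairs of $P$ are those of $P_1$, those of $P_2$, and those listed in $w$. Given two decompositions with equal wirings and isomorphic factors, the union of the two isomorphisms is thus a bijection which preserves labels and the interface, and which preserves and reflects covering pairs. ∎

Let $P$ have at least two events. If $P$ has a greatest event $g$, then its only *canonical* cut is $(P\setminus\{g\},\{g\})$. Otherwise its canonical cuts are $({\downarrow}m,\,P\setminus{\downarrow}m)$ for the maximal events $m$. A decomposition is canonical if its cut is; all enumerations of the seam are allowed.

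### 4.2 Fingerprints

The polynomial $\pi(x,y)=(x+y)^2+x$ is injective on $\mathbb N^2$. Hence

$$\langle x_1,\dots,x_r\rangle=\pi(r,\pi(x_1,\pi(x_2,\dots\pi(x_r,0)\dots)))$$

encodes finite lists of natural numbers injectively. We encode a multiset $\{y_1,\dots,y_r\}$ by the code $[y_1,\dots,y_r]$ of the list of its $r$ elementary symmetric functions. This is also injective, since these functions determine $\prod_j(X+y_j)$. For fixed $r$, both codes are polynomials with integer coefficients.

We regard labels and wirings as natural numbers under some fixed standard encoding.

**Definition 8.** The *fingerprint* $h(P,I)\in\mathbb N$ is defined recursively.

- If $P$ is empty, then $h(P,I)=\langle0\rangle$.
- If $P$ is a single event labeled $a$, then $h(P,I)=\langle1,a,|I|\rangle$.
- Otherwise $h(P,I)=\langle2,[y_1,\dots,y_r]\rangle$, with one entry
$$y_j=\langle w,\,h(P_1,I_1),\,h(P_2,I_2)\rangle$$
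for each canonical decomposition $(P_1,I_1)*_w(P_2,I_2)$ of $(P,I)$.

**Proposition 9.** *Two ipomsets are isomorphic iff their fingerprints are equal.*

*Proof.* We use induction on the total number of events. The first entry of a fingerprint identifies the clause which defined it, and the claim is clear for the first two clauses.

In the third case, an isomorphism induces a bijection between canonical decompositions which preserves wirings and the isomorphism classes of factors. By induction the two multisets agree.

Conversely, equal fingerprints give equal non-empty multisets. Choose a common entry. It comes from two decompositions with equal wirings and, by induction, isomorphic factors. Now apply Lemma 7. ∎

## 5 Runs and Their Registers

Fix a net with $n$ places. We show that the fingerprints of its runs are computed by a finite control with finitely many integer registers.

### 5.1 Skeletons

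Let $\sigma$ be a run ending in the marking $M$. For $s\in M$, let $e_s$ be the event which produced the token on $s$. It is undefined if that token is initial.

**Definition 10.** The *view* of $X\subseteq M$ is $V_X={\downarrow}\{e_s\mid s\in X\}$. A *piece* of $\sigma$ is a set $V_Y\setminus V_X$ with $X,Y\subseteq M$. A *port* is an event $e_s$, or an endpoint of a covering pair which leaves some view.

The *skeleton* of $\sigma$ consists of

- the marking $M$;
- the ports, renumbered consecutively in firing order, with their labels;
- the restrictions to the ports of the order and of the covering relation of $\operatorname{pom}(\sigma)$;
- the partial map $s\mapsto e_s$.

By Lemma 1 there are at most $n+2n\cdot2^n$ ports, so there are finitely many skeletons. The skeleton determines which ports belong to which views. The tokens produced by a maximal event have not been consumed, and hence $\operatorname{pom}(\sigma)=V_M\setminus V_\emptyset$ is itself a piece.

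**Lemma 11.** *Let $\sigma t$ be a run with last event $g$, and denote its views by $V'_X$.*

1. *If $X\cap t^\bullet=\emptyset$, then $V'_X=V_X$. Otherwise $V'_X=V_{(X\setminus t^\bullet)\cup{}^\bullet t}\cup\{g\}$.*
2. *Every port of $\sigma t$ other than $g$ is a port of $\sigma$.*
3. *From $t$ and the skeleton of $\sigma$ one can compute the order and the covering relation on the old ports together with $g$, which of these events are ports of $\sigma t$, and the skeleton of $\sigma t$.*

*Proof.* The events strictly below $g$ form $V_{{}^\bullet t}$, and $g$ covers precisely the maximal ones among the $e_s$ with $s\in{}^\bullet t$. The order and the covering relation between old events are unchanged. The tokens on $t^\bullet$ are produced by $g$, and all other tokens keep their producers. This proves (1) and the first part of (3).

Consider a covering pair which leaves $V'_X$. If it ends in $g$, then it starts in an old producer $e_s$. Otherwise it consists of old events and leaves $V'_X\setminus\{g\}$, which is an old view by (1). This proves (2).

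Hence all covering pairs which leave new views lie among the old ports and $g$. On these events we know the order, the covering relation and the new producers. This gives the rest of (3). ∎

### 5.2 Polynomial Updates

The *registers* of $\sigma$ are the numbers $h(V_Y\setminus V_X,\,I)$, for all $X,Y\subseteq M$ and all lists $I$ of distinct ports in $V_Y\setminus V_X$. Their index set depends only on the skeleton. Padding with zeros, we collect them in a vector $x(\sigma)$ whose length depends only on the net.

**Proposition 12.** *For every skeleton $q$ and every transition $t$ enabled at its marking, there is a polynomial map $F_{q,t}$ with integer coefficients such that*

$$x(\sigma t)=F_{q,t}(x(\sigma))$$

*for all runs $\sigma$ with skeleton $q$. The skeletons and these maps can be computed from the net in primitive recursive time.*

*Proof.* Let $g$ be the new event, $Q=V'_Y\setminus V'_X$ a piece of $\sigma t$, and $I$ a list of distinct ports of $\sigma t$ in $Q$. By Lemma 11(1), $Q\setminus\{g\}$ is a piece of $\sigma$. If $g\notin Q$, then $h(Q,I)$ is an old register by Lemma 11(2).

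Suppose that $g\in Q$. The maximal events of $Q$ are the maximal events of $V'_Y$ outside $V'_X$. Each of them produced the token on some $s\in Y$, so there are at most $n$, and they can be read off the new skeleton. One of them is $g$. We use induction on their number.

*The event $g$ is the only maximal one.* By convexity, $Q=\{g\}$ iff $Q$ contains no event covered by $g$. In that case $h(Q,I)$ is a constant. Otherwise every canonical decomposition has the form

$$(Q\setminus\{g\},I_1)*_w(\{g\},I_2).$$

The entries of $I_1$ come from $I$ or are covered by $g$, so they are old ports. Thus the fingerprint of the first factor is an old register, and that of the second is a constant.

*There are several maximal events.* Consider the canonical cut at the maximal event which produced the token on $s\in Y$. Its parts are

$$V'_{\{s\}}\setminus V'_X\qquad\text{and}\qquad V'_Y\setminus V'_{X\cup\{s\}}.$$

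Both are pieces of $\sigma t$ with fewer maximal events than $Q$. Covering pairs between them leave $V'_{\{s\}}$, so the seam consists of ports of $\sigma t$. The fingerprint of the factor without $g$ is an old register. That of the other factor is a polynomial in the old registers by induction.

In both cases, Lemma 11(3) shows that $q$ and $t$ determine the canonical decompositions and their wirings. Substitution into Definition 8 expresses $h(Q,I)$ as a polynomial in $x(\sigma)$ which depends only on $q$ and $t$.

The skeletons are found by exploring from that of the empty run. The recursion above has depth at most $n$, and its branching is bounded in terms of the number of ports. This gives the time bound. ∎

## 6 Weak History-Preserving Bisimilarity

### 6.1 Whp-Bisimilarity is Decidable

Fix two nets. For runs $\sigma$ of the first and $\tau$ of the second, let $\sigma\sim_0\tau$ if their pomsets are isomorphic. Let $\sigma\sim_{k+1}\tau$ if $\sigma\sim_k\tau$ and every one-step extension of either run is $\sim_k$-related to a one-step extension of the other.

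Every whp-bisimulation is contained in every $\sim_k$. If ${\sim_{k-1}}={\sim_k}$, then this relation is a whp-bisimulation provided that it relates the empty runs. In that case the nets are therefore whp-bisimilar iff the empty runs are $\sim_k$-related.

Let $q$ now range over pairs of skeletons, and write $x(\sigma,\tau)=(x(\sigma),x(\tau))\in\mathbb Z^d$. For transitions $t$ and $u$ enabled in the two components of $q$, let $q\cdot tu$ be the next pair of skeletons and $F_{q,t,u}$ the joint register update. Let $o_q$ and $o'_q$ be the variables which hold the fingerprints of the two whole pomsets, with empty interfaces. Define polynomials in $d$ variables by

$$
\begin{aligned}
\varphi_{0,q}&=(o_q-o'_q)^2,\\
\varphi_{k+1,q}&=\varphi_{k,q}
+\sum_t\prod_u\varphi_{k,\,q\cdot tu}\circ F_{q,t,u}
+\sum_u\prod_t\varphi_{k,\,q\cdot tu}\circ F_{q,t,u}.
\end{aligned}
$$

Here $t$ and $u$ range over enabled transitions, and empty products are $1$.

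**Lemma 13.** *If $q$ is the pair of skeletons of $\sigma$ and $\tau$, then $\sigma\sim_k\tau$ iff $\varphi_{k,q}(x(\sigma,\tau))=0$.*

*Proof.* For $k=0$ this is Proposition 9. By induction, all $\varphi_{k,q}$ are non-negative on $\mathbb Z^d$. Hence the sums vanish iff all their terms do, and the products vanish iff some factor does. By Proposition 12, this reproduces the definition of $\sim_{k+1}$. ∎

**Theorem 14.** *Whp-bisimilarity of finite safe nets is decidable and belongs to ACKERMANN.*

*Proof.* Fix a monomial order which refines total degree. Division of a polynomial by a list, over $\mathbb Q$, gives a remainder which is congruent to the dividend modulo the ideal generated by the list. Its degree is at most that of the dividend, and none of its monomials is divisible by a leading monomial of the list.

The algorithm keeps a list $G_q$ for every $q$, initially empty. In round $k=0,1,\dots$ it divides each $\varphi_{k,q}$ by $G_q$ and appends the remainder to $G_q$ if it is non-zero. It halts after the first round $k\ge1$ in which all remainders are zero.

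At that point each $\varphi_{k,q}$ belongs to the ideal generated by $\varphi_{0,q},\dots,\varphi_{k-1,q}$. If $\sigma\sim_{k-1}\tau$, then the generators for their pair of skeletons all vanish at $x(\sigma,\tau)$, so $\sigma\sim_k\tau$. Thus ${\sim_{k-1}}={\sim_k}$, and the answer is obtained by applying Lemma 13 to the empty runs.

It remains to bound the number of rounds. Number the pairs of skeletons $1,\dots,m$. Each round multiplies the maximal degree by at most the number of transitions times the maximal degree of an update. Hence $\deg\varphi_{k,q}\le c^{k+1}$ for some $c\ge m$ which is primitive recursive in the input size.

For each round $k\ge1$ which does not halt, choose a list $G_{q_k}$ which was extended. Let $\alpha_k\in\mathbb N^d$ be the leading exponent of the appended remainder, and put

$$v_k=(\alpha_k,\;q_k,\;m-q_k).$$

If $v_i\le v_j$ with $i<j$, then $q_i=q_j$ and $\alpha_i\le\alpha_j$, which division excludes. By Fact 3 the algorithm halts after at most $\mathrm{Ack}(f(c+d+2))+2$ rounds. The cost of round $k$ is primitive recursive in $k$ and the input size. ∎

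### 6.2 Reset Machines as Nets

Fix a reset machine with a target state $p_f$. We first shift all counters by one: the machine starts by incrementing each counter, and every reset is followed by an increment of the same counter.

Call a decrement of the new machine *legal* if it leaves the counter positive, and a computation legal if all its decrements are. The original machine reaches $p_f$ iff the new one does so legally. Moreover, after a legal computation, every available decrement rule concerns a positive counter. The first illegal decrement thus always takes a counter from $1$ to $0$.

We construct two nets from sequential *processes*: a *controller*, and two *twins* $i^+,i^-$ for each counter $i$. An increment of $i$ *addresses* $i^+$, a decrement addresses $i^-$, and a reset addresses no twin.

The local state of a process has a public and a private part. The public part contains a *clock* in $\mathbb Z_3$. That of the controller also contains the machine state, the last executed rule (initially none), and a *request count* in $\mathbb Z_3$ for each twin. The tuple of public parts is the *public state*. The *backlog* of a twin is its request count minus its clock. A public state is

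- *settled* if all backlogs are $0$;
- *pending* if the last rule addresses a twin, that twin has backlog $1$, and all other backlogs are $0$;
- *faulty* otherwise.

A settled state is *critical* if its last rule is a decrement.

A *type* is a pair of a process and a clock value. Let $\Theta$ be the set of types, and $\mathbf 1_\theta\in\mathbb Z_2^\Theta$ the unit vector at $\theta$. The private part of a local state is a *share* in $\mathbb Z_2^\Theta\times\mathbb Z_2$. The sum of all shares is written $(\mu,\beta)$, and we call $\mu$ the *mask* and $\beta$ the *secret*.

**Definition 15.** The nets $N_0$ and $N_1$ have one place for each local state of each process, and one token per process. Initially the machine is in its initial state, and all clocks, request counts and shares are zero, except that in $N_1$ the controller has the share $(0,1)$. Both nets have the following four kinds of transitions, with disjoint sets of labels.

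- **Moves.** A twin of counter $i$ may advance its clock, with label $a_i$. The controller may execute any rule leaving its machine state, regardless of counter values, with that rule as label. It then updates the machine state and the last rule, advances its clock, and advances the request count of the addressed twin, if any. A reset of $i$ also takes the tokens of $i^+$ and $i^-$ and returns them unchanged.

  The type $\theta$ of a move consists of the moving process and its new clock value; resets count as moves of the controller only. Each move has one variant for every $v\in\mathbb Z_2^\Theta$, which adds $(v,v_\theta)$ to the share of the moving process.

- **Tests.** A test consumes the tokens of all processes. Its label shows the public state. It also shows $\mu$, unless the state is faulty or critical. It shows $\beta$ precisely if the state is settled with machine state $p_f$.

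- **Probes.** If the last rule decrements $i$, then for each $\epsilon\in\{+,-\}$ an *$\epsilon$-probe* consumes the tokens of all processes except $i^\epsilon$. It marks a new place which records $\epsilon$ and the consumed local states. All probes have the same label.

- **Reports.** A report consumes the token of an $\epsilon$-probe and that of the remaining twin $i^\epsilon$, so that all local states are available to it. Let $\theta^*$ be the type formed by $i^-$ and its request count. If the public state is settled, then the label shows only the vector $\mu$ when $\epsilon=+$, and only the vector $\mu+\mathbf 1_{\theta^*}$ when $\epsilon=-$. Otherwise it shows nothing.

Tests and reports put a token on a sink place.

The nets are safe and can be constructed in exponential time. Consecutive moves have different types. The pomset of a sequence of moves does not depend on the vectors $v$.

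The *tail* of a twin $z$ is the chain of its moves since the last reset of its counter, or since the start if there was none. Let $\ell(z)$ be its length.

**Lemma 16.** *Consider a run of moves whose last rule decrements $i$. Its extensions by the two probes have isomorphic pomsets iff $\ell(i^+)=\ell(i^-)$. In that case they remain isomorphic after equally many moves of the remaining twins, possibly followed by equally labeled reports.*

*Proof.* The events incomparable with an $\epsilon$-probe are precisely those in the tail of $i^\epsilon$. Since the probe is the only event with its label, $\ell(i^\epsilon)$ is an isomorphism invariant.

Before the probe, the two tails are chains of $a_i$-events with the same events below them and no other events above them. If their lengths agree, then exchanging them is an automorphism. It extends to the probes and to the further moves, and then to the reports, which are greatest events. ∎

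A move is *orderly* if it is a controller move from a settled state, or a move of the addressed twin from a pending state.

**Lemma 17.** *From a settled or pending state, orderly moves lead to settled or pending states, and all other moves lead to faulty states. If a run of orderly moves ends in a settled state, then $\ell(i^+)-\ell(i^-)$ is the value of counter $i$ after the executed rules.*

*Proof.* A twin move which is not orderly creates a backlog $-1$. A controller move from a pending state creates a backlog $2$, or two non-zero backlogs, or leaves a non-zero backlog after a reset. All these states are faulty.

In an orderly run, each increment or decrement creates a pending state, which is settled by one move of the addressed twin. A reset keeps the state settled and empties both tails. ∎

### 6.3 Whp-Bisimilarity is ACKERMANN-Complete

**Lemma 18.** *If $p_f$ is legally reachable, then $N_0$ and $N_1$ are not whp-bisimilar.*

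*Proof.* Attacker plays in $N_0$ the orderly run of a legal computation to $p_f$, always with $v=0$. Defender must answer by moves. Suppose that the public states or the masks differ for the first time after one of these answers.

If the public states differ, then Attacker wins by a test. Otherwise both nets have made the same moves up to their vectors, and the masks differ. If the state is not critical, then a test wins again.

If the state is critical, with last rule decrementing $i$, then legality and Lemma 17 give $\ell(i^+)>\ell(i^-)$. Attacker plays the $+$-probe, and Lemma 16 forces Defender to do the same. An immediate report then shows the different masks.

Hence we may assume that public states and masks agree throughout. Then Defender has also used $v=0$ in every round, so the secrets still differ at the end. The final state is settled with machine state $p_f$, and Attacker wins by a test. ∎

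**Lemma 19.** *If $p_f$ is not legally reachable, then $N_0$ and $N_1$ are whp-bisimilar.*

*Proof.* Say that Defender *copies* if he answers a move by the same process, rule and vector, a probe by the same probe, and a test or report by a test or report. If the runs differ only in their vectors, and both the masks and the secrets agree, then copying wins forever. The strategy below does not depend on the net in which Attacker plays.

A *foul* is a move which is not orderly, or an orderly twin move which completes an illegal decrement. Defender copies until the first foul, so that the masks agree and the secrets differ.

Before a foul, no settled state has machine state $p_f$. A test therefore has the same label in both nets. If a probe comes before any foul, then no secret can be shown afterwards, and Defender copies forever.

Otherwise, let the first foul have type $\theta$ and vector $v$. Defender makes the same move with vector $v+\mathbf 1_\theta$. Now the secrets agree and the masks differ by $\mathbf 1_\theta$. By Lemma 17 there are two possibilities. Either the public state is faulty, or it is critical, with $\theta=\theta^*$ and $\ell(i^+)=\ell(i^-)$ for the decremented counter $i$. Consider Attacker's next transition.

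- *A move with vector $v'$.* Its type differs from $\theta$. Defender makes the same move with vector $v'+\mathbf 1_\theta$. This equalizes the masks and keeps the secrets equal, after which he copies.

- *A test.* The mask is not shown, so the labels agree.

- *A probe in a faulty state.* Defender copies it. An immediate report shows nothing. A move of the remaining twin is answered as in the first case.

- *A probe in a critical state.* Defender plays the opposite probe. He then answers each move of the remaining twin by a move of the remaining twin in the other net, with the same vector. By Lemma 16 the pomsets stay isomorphic. Each public state is settled precisely when the number of these moves is divisible by three. The masks continue to differ by $\mathbf 1_{\theta^*}$ and the probes are opposite, so reports have equal labels.

In every case Defender has an answer. ∎

**Theorem 20.** *Whp-bisimilarity of finite safe nets is ACKERMANN-complete. In particular, it has no primitive recursive decision procedure.*

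*Proof.* Membership is Theorem 14. Lemmas 18 and 19 reduce the complement of the problem in Fact 4 to whp-bisimilarity, and ACKERMANN is closed under complement. ∎

## 7 Pomset Bisimilarity

### 7.1 Staircases

The *staircase* on events $e_1,\dots,e_m$ is the order in which $e_i<e_j$ iff $j\ge i+2$. In the terminology of [8], it is the gluing of the discrete ipomsets $\{e_j,e_{j+1}\}$ along one-event interfaces, and hence an interval order. None of these interfaces is empty, so every cut separates two concurrent events. The following net runs a given net along a staircase and allows such concurrent pairs to be ordered.

**Definition 21.** Let $N$ be a net with alphabet $\Sigma$. The net $Z(N)$ contains the places of $N$ with their initial marking, and two sequential processes. The *odd* process fires events $e_1,e_3,\dots$ with labels in $\Sigma$. The *even* process fires $e_2,e_4,\dots$ with a new label $b$.

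Each process stores the index of its next event modulo $6$, and a bit which is initially $0$. The odd process also stores whether it has fired yet, and whether it is *on track*, which it is initially. There are further places $y_j$ for $j\in\mathbb Z_6$, of which $y_{-2},y_{-1},y_0$ are initially marked.

- Event $e_j$ consumes a token from $y_{j-3}$ and produces one on $y_j$.
- An odd event may have any label $a\in\Sigma$. If the process is on track, then the event may fire an $a$-labeled transition of $N$. In any case it may instead leave the places of $N$ alone, and the process is then off track forever.
- Every event $e_j$ except $e_1$ also has *slow* variants. These take and return the token on $y_{j-1}$, and they may flip the bit of their process. The other variants are *fast* and leave the bit unchanged.
- If the two next indices are adjacent modulo $6$, then a *stop* transition may consume both process tokens and mark a sink place. Its label is the current *color*, the sum modulo $2$ of the two bits and the indicator of being on track. The two colors are new labels.

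The size of $Z(N)$ is polynomial in that of $N$ and $\Sigma$. The *position* of a run is the set of indices it has fired.

**Lemma 22.** *The net $Z(N)$ is safe. Every position is an initial segment $\{1,\dots,j\}$ or has the form $\{1,\dots,j\}\cup\{j+2\}$, where $j\ge0$. A run which has not stopped can stop iff its position is an initial segment.*

*The causal order is the staircase order together with $e_{j-1}<e_j$ for each slow $e_j$. A stop event lies above all others.*

*Proof.* We use induction on the run. At position $\{1,\dots,j\}$ the marked $y$-places are $y_{j-2},y_{j-1},y_j$, and the next indices are $j+1$ and $j+2$. Both can fire, but $e_{j+2}$ only fast. Firing $e_{j+1}$ gives the next initial segment.

Firing $e_{j+2}$ instead leaves $y_{j-2},y_j,y_{j+2}$ marked, with next indices $j+1$ and $j+4$. Only $e_{j+1}$ can now fire, and it leads to $\{1,\dots,j+2\}$. This proves the claims about safety, positions and stopping.

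The process tokens and the $y$-places give $e_j<e_{j+2}$ and $e_j<e_{j+3}$, which generate the staircase. A slow $e_j$ adds $e_{j-1}<e_j$, and also $e_j<e_{j+2}$, which was already present. The places of $N$ only relate odd events, which already form a chain. A stop event consumes the tokens of both processes. ∎

### 7.2 Pomset Bisimilarity is EXPSPACE-Complete

**Theorem 23.** *Pomset bisimilarity of finite safe nets is EXPSPACE-complete. Hardness holds for nets without autoconcurrency all of whose pomsets are interval orders.*

*Proof.* By Lemma 22, only events with consecutive indices can be concurrent in $Z(N)$. They have different labels. Moreover, the incomparability graph has no four-cycle, so the order has no induced $\mathbf{2+2}$ and is an interval order.

By Fact 5 it suffices to show that nets $N,N'$ over a common alphabet have the same traces iff $Z(N)$ and $Z(N')$ are pomset bisimilar.

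Suppose that a word of length $m$ is a trace of $N$ but not of $N'$. In one round, Attacker fires $e_1,\dots,e_{2m}$ fast, spelling this word on track, and stops with color $1$. An isomorphic answer has the same position and the same number of comparable pairs. It therefore has no slow event, and both its bits are $0$. Its odd events spell the same word, so it is off track. Its color is then $0$, a contradiction. The case with $N$ and $N'$ exchanged is symmetric.

Now suppose that the traces agree. Relate all pairs of stopped runs. Relate two runs which have not stopped if they have the same position and, in case this is an initial segment, the same color. We show that this is a pomset bisimulation.

Let Attacker extend one of two related runs by a non-empty sequence $\rho$. If $\rho$ consists only of a stop, then the colors agree and Defender stops too. Otherwise there are two cases.

*The position does not contain $1$.* It is then $\emptyset$ or $\{2\}$. Both runs are on track, the places of $N$ and $N'$ carry their initial markings, and all bits are $0$. Defender copies the indices, labels, speeds and flips of $\rho$. If Attacker ends on track, then he has spelled a trace, and Defender follows a run with that trace. Otherwise Defender goes off track at $e_1$. The final colors agree, and so do the pomsets by Lemma 22.

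*The position contains $1$.* Let $j\ge2$ be the least index which is missing from it. If $\rho$ does not contain $e_j$, then it consists of $e_{j+1}$ alone. The new position is not an initial segment, so any equally labeled answer suffices.

If $\rho$ contains $e_j$, then Defender copies its indices, labels and speeds, except that he makes $e_j$ slow. His odd events leave the simulated net alone. The only dependency which he may have added is $e_{j-1}<e_j$. Since $e_{j-1}$ was fired in an earlier round, the pomsets of the two extensions agree. Finally, he chooses the flip at $e_j$ so that his final color equals Attacker's, and he stops if Attacker does. The resulting runs are related. ∎
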